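\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\boxto}{\mathrel{\Box\kern-1.5pt\raise1pt\hbox{$\mathord{\rightarrow}$}}}
\newcommand{\diamondto}{\mathrel{\Diamond\kern-1.5pt\raise1pt\hbox{$\mathord{\rightarrow}$}}}
\newcommand{\sn}{\mathord{\sim}}
\newcommand{\NCK}{\mathsf{N4CK}}
\newcommand{\IK}{\mathsf{IK}}
\newcommand{\ins}[1]{\mathsf{#1}}

\begin{document}
\title{Finite models and complexity of the basic paraconsistent Nelsonian logic of conditionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} We sharpen Olkhovikov's completeness theorem for the conditional logic $\NCK$. Every unprovable formula of length $n$ and conditional depth $d$ has a countermodel whose size is $(d+1)$-fold exponential in $O(n)$, and this is optimal for every $d$. The fragment of depth $d$ is $d$-\textsc{ExpSpace}-complete, the whole logic is \textsc{Tower}-complete, and derivability of rules is undecidable. Corresponding results hold for the conditional logic $\mathsf{IntCK}$ and the modal logics $\mathsf{FSK}^d$ and $\IK$. In particular, Fischer Servi's logic $\IK$ has no elementary decision procedure.
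\end{quote}
\begin{quote}
{\bf Keywords.} conditional logic, strong negation, intuitionistic modal logic, finite model property, computational complexity, undecidability
\end{quote}

\section{Introduction}
The subject of this paper is $\NCK$, the conditional logic that Olkhovikov \cite{olk} built over Nelson's paraconsistent logic $\mathsf{N4}$. The main theorem of \cite{olk} says that a certain Hilbert calculus is strongly complete for the Kripke semantics of $\NCK$. Its proof uses an infinite canonical model and gives no way of telling whether a formula is provable. We show that finite models suffice for this purpose, and we determine, for each nesting depth of conditionals, how large they have to be and how hard provability is. We also show that no algorithm decides which rules are derivable in the calculus.

Later work has related $\NCK$ to first-order logic \cite{olkfo} and has supplied a nested sequent calculus \cite{dg} for its intuitionistic relative $\mathsf{IntCK}$ \cite{olkint}. The closest results on finite models concern the intuitionistic modal logic $\IK$ \cite{fs}, which is decidable and has the finite model property by Simpson \cite{simpson} and Grefe \cite{grefe}. The complexity of $\IK$, however, has not been determined. It is \textsc{PSpace}-hard by \cite{statman}, and Gao and Olivetti \cite{go} report the problem as open, together with the conjecture that $\IK$ is not elementary, for which they refer to \cite{ow08}. Our lower bounds are proved for negation-free formulas of $\IK$, so they confirm this conjecture. Non-elementary lower bounds were previously obtained for products of classical modal logics \cite{gjl} and for a fragment of intuitionistic predicate logic \cite{suw}; our method is indebted to the latter.

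Section \ref{S:prel} fixes notation. Section \ref{S:system} recalls $\NCK$ and reduces it to intuitionistic modal logic and back. In Section \ref{S:main} we prove the upper bounds, encode a class of pebble automata, and use them to obtain matching lower bounds; the outcome is Theorem \ref{T:size} on the size of models and Theorem \ref{T:complexity} on complexity. Section \ref{S:rules} proves Theorem \ref{T:rules} on derivable rules, and Section \ref{S:other} transfers all three theorems to related logics. Section \ref{S:conclusion} concludes. One numerical estimate is left to an appendix.

\section{Preliminaries}\label{S:prel}
Put $\exp_0(n):=n$ and $\exp_{k+1}(n):=2^{\exp_k(n)}$. For positive integers $c,m$, induction on $k$ gives $c\cdot\exp_k(m)\leq\exp_k(cm)$, whence
\begin{equation}\label{E:exp}
\exp_{k+1}(m)^c\leq\exp_{k+1}(cm).
\end{equation}
The class $d$-\textsc{ExpSpace} consists of the problems decidable in space $\exp_d(n^{O(1)})$, so that $0$-\textsc{ExpSpace} is \textsc{PSpace}. It coincides with alternating time $\exp_d(n^{O(1)})$ \cite{cks}. Completeness for these classes refers to polynomial-time reductions. The class \textsc{Tower} consists of the problems decidable in time $\exp_{e(n)}(1)$ for some elementary function $e$, and completeness refers to elementary reductions \cite{schmitz}.

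The \emph{length} of a formula is the number of occurrences of letters and connectives in it. We write $\top$ for $p_0\to p_0$, and IH for the induction hypothesis.

Let $(W,\leq)$ be a non-empty pre-ordered set. Call $S\subseteq W\times W$ \emph{confluent} iff
\begin{align}
&w\leq w'\text{ and }w\mathrel{S}v\text{ imply that }w'\mathrel{S}v'\text{ for some }v'\geq v,\label{c1}\tag{c1}\\
&w\mathrel{S}v\text{ and }v\leq v'\text{ imply that }w'\mathrel{S}v'\text{ for some }w'\geq w.\label{c2}\tag{c2}
\end{align}
For $X,Y\subseteq W$ put
\begin{align*}
X\rightarrowtail Y&:=\{w\mid\text{every }v\geq w\text{ that is in }X\text{ is in }Y\},\\
[S]X&:=\{w\mid w\leq v\mathrel{S}u\text{ implies }u\in X\},\\
\langle S\rangle X&:=\{w\mid w\mathrel{S}u\text{ for some }u\in X\}.
\end{align*}

For a finite set $I$, the \emph{$I$-formulas} are built from letters and $\bot$ by $\wedge,\vee,\to$ and $\Box_i,\Diamond_i$ $(i\in I)$. Their \emph{depth} is the nesting depth of modalities. An \emph{$I$-model} is a structure $(W,\leq,(R_i)_{i\in I},V)$ in which every $R_i$ is confluent and $V$ assigns upward-closed sets to letters. Truth sets are computed by reading $\bot,\wedge,\vee,\to,\Box_i,\Diamond_i$ as $\emptyset,\cap,\cup,\rightarrowtail,[R_i],\langle R_i\rangle$. All truth sets are upward-closed. We write $w\models\theta$ when $\theta$ is true at $w$, and call $\theta$ \emph{valid} iff it is true everywhere in every $I$-model. When $I$ is a singleton, we drop the indices and speak of \emph{modal formulas} and \emph{modal models}. The valid modal formulas make up $\IK$. A formula without $\bot$ is \emph{positive}.

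\section{$\NCK$ and its modal reading}\label{S:system}
\subsection{Language and semantics}
We recall what we need from \cite{olk}. The language $\mathcal{L}_{\boxto}$ has the connectives $\wedge,\vee,\to,\sn,\boxto$. We write $\phi\diamondto\psi$ for $\sn(\phi\boxto\sn\psi)$, and $\phi\Leftrightarrow\psi$ for the conjunction of the four implications making up $\phi\leftrightarrow\psi$ and $\sn\phi\leftrightarrow\sn\psi$. The \emph{depth} $dp$ is $0$ on letters, takes the maximum over the arguments of $\wedge,\vee,\to,\sn$, and satisfies\footnote{All our results also hold with $dp(\phi\boxto\psi):=1+\max(dp(\phi),dp(\psi))$, since the only antecedent used in the lower bounds is a letter.} $dp(\phi\boxto\psi):=\max(dp(\phi),1+dp(\psi))$.

\begin{definition}
A \emph{conditional model} is a structure $\mathcal{M}=(W,\leq,R,V^+,V^-)$, where $(W,\leq)$ is a non-empty pre-ordered set, $V^+$ and $V^-$ assign upward-closed sets to letters, and $R$ assigns a confluent relation $R_{(X,Y)}$ to every pair of subsets $X,Y$ of $W$.
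\end{definition}
The pair $\|\phi\|=(\|\phi\|^+,\|\phi\|^-)$ of the sets of worlds that \emph{verify} and \emph{falsify} $\phi$ is defined as follows. Put $\|p\|:=(V^+(p),V^-(p))$ and, if $\|\phi\|=(X,Y)$ and $\|\psi\|=(X',Y')$,
\begin{gather*}
\|\sn\phi\|:=(Y,X),\qquad\|\phi\wedge\psi\|:=(X\cap X',Y\cup Y'),\qquad\|\phi\vee\psi\|:=(X\cup X',Y\cap Y'),\\
\|\phi\to\psi\|:=(X\rightarrowtail X',X\cap Y'),\qquad\|\phi\boxto\psi\|:=([R_{(X,Y)}]X',\langle R_{(X,Y)}\rangle Y').
\end{gather*}
We say that $\phi$ \emph{holds in} $\mathcal{M}$ iff $\|\phi\|^+=W$; otherwise $\mathcal{M}$ is a \emph{countermodel} for $\phi$. We write $\phi\in\NCK$ iff $\phi$ has no countermodel.

The calculus of \cite{olk} has finitely many axiom schemes, which we shall not need to inspect. Its rules are modus ponens and
\[
\frac{\phi\Leftrightarrow\psi}{(\phi\boxto\chi)\Leftrightarrow(\psi\boxto\chi)}\qquad
\frac{\phi\leftrightarrow\psi}{(\chi\boxto\phi)\leftrightarrow(\chi\boxto\psi)}\qquad
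\frac{\sn\phi\leftrightarrow\sn\psi}{\sn(\chi\boxto\phi)\leftrightarrow\sn(\chi\boxto\psi)}.
\]
The rule ``from $\phi$ infer $\psi$'' is \emph{derivable}, in symbols $\phi\Vdash\psi$, iff $\psi$ can be obtained from $\phi$ and provable formulas by these four rules. We use the following facts.

\begin{proposition}[{\cite[Theorem 1 and Lemma 4]{olk}}]\label{P:olk}
A formula is provable iff it belongs to $\NCK$. Moreover, $\phi\Vdash\psi\boxto\phi$ for all $\phi,\psi$.
\end{proposition}

\subsection{Translations}
For a positive modal formula $\theta$, let $\theta^c\in\mathcal{L}_{\boxto}$ result from replacing $\Box$ with $p_0\boxto{}$ and $\Diamond$ with $p_0\diamondto{}$, as in \cite[Section 5.2]{olk}. This preserves depth and multiplies length by at most $4$.

\begin{lemma}\label{L:down}
For a conditional model $\mathcal{M}$, let $\mathcal{M}^m$ be the modal model $(W,\leq,R_{\|p_0\|},V^+)$. For every positive modal formula $\theta$, the truth set of $\theta$ in $\mathcal{M}^m$ is $\|\theta^c\|^+$. Every modal model has the form $\mathcal{M}^m$.
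\end{lemma}
\begin{proof}
The first statement is an immediate induction on $\theta$. For the second, let every $R_{(X,Y)}$ be the given relation, and let every $V^-(p)$ be empty.
\end{proof}

In the other direction we combine two familiar devices: the elimination of strong negation by doubling the letters (see \cite{ow04,olk}), and the view of antecedents as indices of modalities \cite{chellas}.

Fix $\phi\in\mathcal{L}_{\boxto}$. List the antecedents of all conditionals occurring in $\phi$ as $\alpha_1,\ldots,\alpha_m$, in order of non-decreasing length, and put $I:=\{1,\ldots,m\}$. Choose a new letter $p'$ for each letter $p$. We define a map $\iota:I\to I$ and, for all subformulas $\psi$ of $\phi$, two $I$-formulas $\psi^+,\psi^-$:
\begin{align*}
p^+&:=p,&p^-&:=p',\\
(\sn\psi)^+&:=\psi^-,&(\sn\psi)^-&:=\psi^+,\\
(\psi\wedge\chi)^+&:=\psi^+\wedge\chi^+,&(\psi\wedge\chi)^-&:=\psi^-\vee\chi^-,\\
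(\psi\vee\chi)^+&:=\psi^+\vee\chi^+,&(\psi\vee\chi)^-&:=\psi^-\wedge\chi^-,\\
(\psi\to\chi)^+&:=\psi^+\to\chi^+,&(\psi\to\chi)^-&:=\psi^+\wedge\chi^-,\\
(\alpha_j\boxto\chi)^+&:=\Box_{\iota(j)}\chi^+,&(\alpha_j\boxto\chi)^-&:=\Diamond_{\iota(j)}\chi^-.
\end{align*}
Here $\iota(j)$ is the least $i\leq j$ for which
\[
\eta_{ij}:=(\alpha_i^+\leftrightarrow\alpha_j^+)\wedge(\alpha_i^-\leftrightarrow\alpha_j^-)
\]
is valid. This is a correct recursion on $j$, because the antecedents occurring inside $\alpha_1,\ldots,\alpha_j$ have indices below $j$. Note that $\iota(i)=\iota(j)$ iff $\eta_{ij}$ is valid, and that $\iota(\iota(j))=\iota(j)$. Neither translation increases length or depth.

\begin{lemma}\label{L:up}
If $\phi^+$ is valid, then $\phi\in\NCK$. If $\phi^+$ is not valid, let $\mathcal{N}$ be a disjoint union of $I$-models refuting $\phi^+$ and each non-valid $\eta_{ij}$ with $i<j$. Then $\phi$ has a countermodel with the same worlds as $\mathcal{N}$.
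\end{lemma}
\begin{proof}
Consider the following condition on a conditional model and an $I$-model over the same pre-order:
\begin{itemize}
\item[$(*)$] for every subformula $\psi$ of $\phi$, $\|\psi\|$ is the pair of truth sets of $\psi^+$ and $\psi^-$.
\end{itemize}
Given a conditional model, define an $I$-model by $R_i:=R_{\|\alpha_i\|}$, $V(p):=V^+(p)$ and $V(p'):=V^-(p)$. We check $(*)$ by induction on length. Only $\psi=\alpha_j\boxto\chi$ needs attention. For $i=\iota(j)$, both $\alpha_i$ and $\alpha_j$ are shorter than $\psi$, so IH and the validity of $\eta_{ij}$ give $\|\alpha_i\|=\|\alpha_j\|$. Thus $R_{\|\alpha_j\|}=R_{\iota(j)}$, as required. The first statement follows.

For the second, let $P_j$ be the pair of truth sets of $\alpha_j^+$ and $\alpha_j^-$ in $\mathcal{N}$. Then $P_i=P_j$ iff $\iota(i)=\iota(j)$. So we may put $R_{P_j}:=R_{\iota(j)}$, let all other $R_{(X,Y)}$ be empty, and put $V^+(p):=V(p)$, $V^-(p):=V(p')$. Again $(*)$ follows by induction, since IH gives $\|\alpha_j\|=P_j$. Hence this is a countermodel for $\phi$.
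\end{proof}

\section{Finite models and complexity}\label{S:main}
\subsection{Upper bounds}
We use a quasimodel argument (cf.\ \cite{grefe,gkwz}), arranged so that no exponential is lost. Fix an $I$-formula $\theta$ of length at most $n$ and depth at most $d$, where $|I|\leq n$. Let $F_k$ be the set of its subformulas of depth at most $k$, and put
\[
\Sigma_0:=F_0,\qquad\Sigma_{k+1}:=F_{k+1}\sqcup(I\times\mathcal{P}(\Sigma_k)).
\]
For a world $w$ of an $I$-model, define $tp_k(w)\subseteq\Sigma_k$ as follows. It contains the members of $F_k$ true at $w$ and, if $k>0$, the pairs $(i,s)$ such that $s\subseteq tp_{k-1}(v)$ for some $v$ with $w\mathrel{R_i}v$. By induction on $k$ and \eqref{c1},
\begin{equation}\label{E:tp}
w\leq w'\text{ implies }tp_k(w)\subseteq tp_k(w').
\end{equation}

A \emph{path of level $k$}, where $0\leq k\leq d$, is a sequence $\pi=(t_d,i_d,t_{d-1},\ldots,i_{k+1},t_k)$ with $t_j\subseteq\Sigma_j$ and $i_j\in I$. Its \emph{root} is $t_d$, and we put $\ell(\pi):=t_k$. We write $\pi\leq\pi'$ iff the two paths have the same level and the same indices, and $t_j\subseteq t'_j$ for all $j$. We write $\pi\mathrel{R_i}\pi'$ iff $\pi'=(\pi,i,s)$ for some $s$.

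\begin{definition}
A \emph{block} is a non-empty set $B$ of paths with a common root, closed under initial subpaths, such that the following holds for every $\pi\in B$ of level $k$. The compound formulas displayed range over $F_k$.
\begin{enumerate}
\item[(b1)] $\bot\notin\ell(\pi)$; $\psi\wedge\chi\in\ell(\pi)$ iff $\psi,\chi\in\ell(\pi)$; $\psi\vee\chi\in\ell(\pi)$ iff $\psi\in\ell(\pi)$ or $\chi\in\ell(\pi)$; and if $\psi,\psi\to\chi\in\ell(\pi)$, then $\chi\in\ell(\pi)$.
\item[(b2)] For $(i,s)\in\Sigma_k$: $(i,s)\in\ell(\pi)$ iff $s\subseteq\ell(\pi')$ for some $\pi'\in B$ with $\pi\mathrel{R_i}\pi'$.
\item[(b3)] $\Diamond_i\psi\in\ell(\pi)$ iff $\psi\in\ell(\pi')$ for some $\pi'\in B$ with $\pi\mathrel{R_i}\pi'$.
\item[(b4)] If $\Box_i\psi\in\ell(\pi)$, then $\psi\in\ell(\pi')$ for all $\pi'\in B$ with $\pi\mathrel{R_i}\pi'$.
\end{enumerate}
\end{definition}
A \emph{demand} of $B$ is a pair $(\pi,\xi)$, where $\pi\in B$ has level $k$ and $\xi\in F_k\setminus\ell(\pi)$ has the form $\psi\to\chi$ or $\Box_i\psi$. A block $B'$ \emph{meets} this demand iff it contains some $\pi'\geq\pi$ such that:
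\begin{itemize}
\item if $\xi=\psi\to\chi$, then $\psi\in\ell(\pi')$ and $\chi\notin\ell(\pi')$;
\item if $\xi=\Box_i\psi$, then $\psi\notin\ell(\pi'')$ for some $\pi''\in B'$ with $\pi'\mathrel{R_i}\pi''$.
\end{itemize}
A block is \emph{good} iff each of its demands is met either by the block itself or by a good block with a strictly larger root. This is a definition by downward recursion on the size of the root.

\begin{lemma}\label{L:blocks}
The following are equivalent: (1) $\theta$ is not valid; (2) the root of some good block omits $\theta$; (3) $\theta$ is refuted in an $I$-model whose worlds are paths.
\end{lemma}
\begin{proof}
(1)$\Rightarrow$(2). Take a model refuting $\theta$. A chain $w_d\mathrel{R_{i_d}}w_{d-1}\cdots\mathrel{R_{i_{k+1}}}w_k$ \emph{realizes} the path $(tp_d(w_d),i_d,\ldots,i_{k+1},tp_k(w_k))$. For each $t$ of the form $tp_d(w)$, let $B_t$ consist of all realized paths with root $t$.

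Each $B_t$ is a block. Condition (b1) is clear. The left-to-right halves of (b2) and (b3) follow by extending a realization of $\pi$. Their converses and (b4) follow by taking a realization of $\pi'$, whose initial part realizes $\pi$.

Let $(\pi,\xi)$ be a demand of $B_t$, and let $w_d,\ldots,w_k$ realize $\pi$. Choose $w'_k\geq w_k$ witnessing the failure of $\xi$. Repeated use of \eqref{c2} gives a chain $w'_d,\ldots,w'_k$ with the same indices and with $w'_j\geq w_j$. By \eqref{E:tp} it realizes a path $\pi'\geq\pi$, so the demand is met by $B_{t'}$ for some $t'\supseteq t$. By downward induction on $|t|$, every $B_t$ is good, and one of their roots omits $\theta$.

(2)$\Rightarrow$(3). Let $W$ be the union of all good blocks, with $\leq$ and $R_i$ as above, and put $V(p):=\{\pi\in W\mid p\in\ell(\pi)\}$. Closure under initial subpaths gives \eqref{c2}. It also shows that two $R_i$-related members of $W$ always lie in a common good block. For \eqref{c1}, suppose that $\pi\leq\pi'$ in $W$ and $(\pi,i,s)\in W$. By (b2), $(i,s)\in\ell(\pi)\subseteq\ell(\pi')$. By (b2) in a good block containing $\pi'$, there is $(\pi',i,s')\in W$ with $s\subseteq s'$, as required.

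We claim that $\pi\models\xi$ iff $\xi\in\ell(\pi)$, whenever $\pi\in W$ has level $k$ and $\xi\in F_k$. Argue by induction on $\xi$, noting that $\leq$ preserves levels and $R_i$ lowers them by one. The cases of $\bot,\wedge,\vee,\Diamond_i$ follow from (b1) and (b3). An implication or a box that belongs to $\ell(\pi)$ belongs to $\ell(\pi')$ for all $\pi'\geq\pi$, and is therefore true by (b1) or (b4). One that does not belong to $\ell(\pi)$ is false, because the corresponding demand is met by a good block. The claim gives (3), and (3)$\Rightarrow$(1) is trivial.
\end{proof}

\begin{lemma}\label{L:count}
Let $E:=\exp_d(3n)$. Then $|\Sigma_k|<E$ for $k\leq d$, there are at most $E^2$ paths with any given root, and there are at most $\exp_{d+1}(9n)$ paths in all.
\end{lemma}
The calculation is in Appendix \ref{A:count}.

\begin{proposition}\label{P:upper}
If $\theta$ is not valid, it is refuted in an $I$-model with at most $\exp_{d+1}(9n)$ worlds. Validity of $\theta$ can be decided in space polynomial in $\exp_d(3n)$, uniformly in $d$.
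\end{proposition}
\begin{proof}
The first statement follows from Lemmas \ref{L:blocks} and \ref{L:count}. For the second, represent subsets of $\Sigma_k$ by bit vectors. A block can be stored, and the conditions on blocks and demands checked, in space polynomial in $E$. Decide whether a block is good by following the definition, trying the demands and the candidate blocks one at a time. The root grows at every recursive call, so at most $E$ calls are active at once. It remains to try all blocks whose root omits $\theta$.
\end{proof}

\subsection{Pebble automata on growing trees}
The lower bounds go through alternating automata that build a tree of bounded height, write labels on it, and can neither erase a label nor test its absence. In these respects they follow the Eden automata of Schubert, Urzyczyn and Walukiewicz-Chrz\c{a}szcz \cite{suw}. In addition, they have a stack of pebbles that can be retrieved from a distance, as in \cite{eh}. The point of this subsection is that such reusable pebbles can be expressed at no cost in modal depth, although a letter, once true, stays true.

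Fix $d\geq0$. A \emph{tree} is a finite non-empty prefix-closed set $T$ of sequences of natural numbers of length at most $d$, in which every node carries a set of labels. The root is $\varepsilon$, and $|x|$ is the length of the node $x$. We write $T\sqsubseteq T'$ iff $T'$ arises from $T$ by adding nodes and labels. The tree $T_0$ consists of an unlabelled root.

An \emph{automaton} has finitely many labels, states and instructions. Each state has a \emph{rank} in $\{0,\ldots,K\}$, and the initial state $q_0$ has rank $0$. A \emph{configuration} is a tuple $(T,\sigma,x,q)$, where $x\in T$ is the position of the head, $q$ is a state of some rank $r$, and $\sigma=(\sigma_1,\ldots,\sigma_r)\in T^r$ lists the positions of the pebbles. We write $\sigma|j$ for $(\sigma_1,\ldots,\sigma_j)$.

Every instruction is attached to a state $q$, of rank $r$ say, and a state may have several instructions. The table shows the \emph{moves} available at $(T,\sigma,x,q)$, each with its \emph{successors}. Different choices of $y$ give different moves.
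\begin{center}
\begin{tabular}{lll}
instruction&condition&successors\\\hline
$\ins{all}(S)$&&$(T,\sigma,x,s)$ for all $s\in S$\\
$\ins{has}(a,s)$&$x$ carries $a$&$(T,\sigma,x,s)$\\
$\ins{at}(j,s)$&$\sigma_j=x$&$(T,\sigma,x,s)$\\
$\ins{down}(s)$&$y\in T$ is a child of $x$&$(T,\sigma,y,s)$\\
$\ins{up}(s)$&$y$ is the parent of $x$&$(T,\sigma,y,s)$\\
$\ins{drop}(s)$&&$(T,(\sigma,x),x,s)$\\
$\ins{lift}(s)$&&$(T,\sigma|(r-1),x,s)$\\
$\ins{write}(a,s)$&&$(T\text{ with }a\text{ added at }x,\sigma,x,s)$\\
$\ins{new}(s)$&$|x|<d$, and $y\notin T$ is a child of $x$&$(T\text{ with }y\text{ added, unlabelled},\sigma,y,s)$
\end{tabular}
\end{center}
Here $|S|\leq2$ and $1\leq j\leq r$. The target states have rank $r$, except that $s$ has rank $r+1$ in $\ins{drop}$ and $r-1$ in $\ins{lift}$. \emph{The instructions $\ins{write}$ and $\ins{new}$ are allowed only when $r=0$.}

The \emph{accepting} configurations form the least set that contains a configuration whenever it contains all successors of some move available there. Thus $\ins{all}(\emptyset)$ means ``accept''. The automaton \emph{accepts} iff the initial configuration $(T_0,\emptyset,\varepsilon,q_0)$ is accepting.

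\begin{lemma}\label{L:mono}
If $(T,\sigma,x,q)$ is accepting and $T\sqsubseteq T'$, then $(T',\sigma,x,q)$ is accepting.
\end{lemma}
\begin{proof}
More generally, let $f:T\to T'$ preserve the root, the child relation and the presence of labels. Then $(T',f(\sigma),f(x),q)$ is accepting, by induction on the definition of acceptance: every move can be copied along $f$. For $\ins{new}$, extend $f$ by sending the new child of $x$ to a new child of $f(x)$.
\end{proof}

Now regard labels and states as distinct letters. Take further letters $m_1,\ldots,m_K$ (``pebble $j$ is here'') and $g_1,\ldots,g_{K+1}$ (``pebble $j$ has been dropped''), and put $g_0:=\top$. To each instruction attached to a state $q$ of rank $r$ we assign a \emph{clause}:
\begin{align*}
\ins{all}(S)&:\ (g_r\wedge\textstyle\bigwedge S)\to q,&\ins{lift}(s)&:\ (g_r\wedge s)\to q,\\
\ins{has}(a,s)&:\ (a\wedge s)\to q,&\ins{at}(j,s)&:\ (m_j\wedge s)\to q,\\
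\ins{down}(s)&:\ \Diamond s\to q,&\ins{up}(s)&:\ s\to\Box q,\\
\ins{write}(a,s)&:\ (a\to(s\vee g_1))\to(q\vee g_1),&\ins{new}(s)&:\ \Box(s\vee g_1)\to(q\vee g_1),
\end{align*}
\[
\ins{drop}(s):\ \bigl(g_r\wedge((m_{r+1}\wedge g_{r+1})\to(s\vee g_{r+2}))\bigr)\to(q\vee g_{r+1}).
\]
We add the clauses $g_j\to\Box g_j$ and $\Diamond g_j\to g_j$ for $1\leq j\leq K+1$. The disjunct $g_{r+1}$ in the clause for $\ins{drop}$ switches that clause off wherever pebble $r+1$ is already in use.

Let $P$ be the conjunction of the clauses without modalities and $Q$ the conjunction of the others. Put
\[
\Phi:=\bigwedge_{j\leq d}\Box^jP\wedge\bigwedge_{j<d}\Box^jQ,\qquad\Theta:=\Phi\to(q_0\vee g_1).
\]
The formula $\Theta$ is positive and has depth at most $d$. If there are $L$ instructions, its length is $O((d+1)(L+K+d+1))$.

\begin{lemma}\label{L:intended}
If $\Theta$ is valid, the automaton accepts.
\end{lemma}
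\begin{proof}
Take as worlds all triples $(T,\sigma,x)$, where $T$ is a tree, $x\in T$, and $\sigma$ is a sequence of at most $K$ nodes of $T$. Put $(T,\sigma,x)\leq(T',\sigma',x')$ iff $T\sqsubseteq T'$, $\sigma$ is a prefix of $\sigma'$, and $x=x'$. Let $R$ relate $(T,\sigma,x)$ to $(T,\sigma,y)$ for every child $y\in T$ of $x$. This relation is clearly confluent. At $(T,\sigma,x)$, declare true:
\begin{itemize}
\item a label $a$, iff $x$ carries $a$;
\item $g_j$, iff $|\sigma|\geq j$; and $m_j$, iff $|\sigma|\geq j$ and $\sigma_j=x$;
\item a state $q$ of rank $r$, iff $|\sigma|\geq r$ and $(T,\sigma|r,x,q)$ is accepting.
\end{itemize}
By Lemma \ref{L:mono}, this is a modal model.

We show that $P$ is true everywhere and $Q$ is true wherever $|x|<d$. As these sets of worlds are upward-closed, it suffices to check that at each such world $(T,\sigma,x)$ the antecedent of a clause implies its consequent. This is clear for the added clauses on $g_j$.

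\textit{Case 1}: $\ins{all},\ins{lift},\ins{has},\ins{at},\ins{down}$. The antecedent says that $|\sigma|\geq r$ and that the instruction provides a move at $(T,\sigma|r,x,q)$ all of whose successors are accepting. So $q$ is true.

\textit{Case 2}: $\ins{up}$. If $s$ is true, it is true at every later world $(T',\sigma',x)$. Hence $q$ is true at $(T',\sigma',y)$ for every child $y\in T'$ of $x$.

\textit{Case 3}: $\ins{drop}$. We have $|\sigma|\geq r$. If $|\sigma|>r$, then $g_{r+1}$ is true. If $|\sigma|=r$, the later world $(T,(\sigma,x),x)$ satisfies $m_{r+1}\wedge g_{r+1}$ but not $g_{r+2}$. So it satisfies $s$, and therefore $(T,\sigma,x,q)$ is accepting.

\textit{Case 4}: $\ins{write},\ins{new}$. If $\sigma\neq\emptyset$, then $g_1$ is true. Otherwise let $T'$ be the tree produced by a move of this instruction. The antecedent makes $s\vee g_1$, and hence $s$, true at $(T',\emptyset,x)$ for $\ins{write}$, and at $(T',\emptyset,y)$ for $\ins{new}$. So $(T,\emptyset,x,q)$ is accepting.

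Thus $\Phi$ is true at $(T_0,\emptyset,\varepsilon)$, while $g_1$ is false there. If $\Theta$ is valid, $q_0$ is true there.
\end{proof}

For the converse, fix any modal model $(W,\leq,R,V)$. Call $h:T\to W$ \emph{admissible} iff $h(\varepsilon)\models\Phi$ and $h(x)\mathrel{R}h(y)$ whenever $y$ is a child of $x$. Such a map has two properties.
\begin{enumerate}
\item[(h1)] $P$ is true at every $h(x)$, and $Q$ is true at $h(x)$ if $|x|<d$. Consequently, each $g_j$ has the same truth value at all worlds $h(x)$.
\item[(h2)] If $h(x)\leq w$, there is an admissible $h'$ with $h'(x)=w$ and $h\leq h'$ pointwise.
\end{enumerate}
Property (h2) is a form of Simpson's lifting lemma \cite{simpson}. To prove it, define $h'$ outwards from $x$, using \eqref{c2} for a step to a parent and \eqref{c1} for a step to a child.

\begin{definition}
A configuration $(T,\sigma,x,q)$ with $|\sigma|=r$ is \emph{refuted} iff there are admissible maps $h_0\leq\cdots\leq h_r$ on $T$ such that:
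\begin{enumerate}
\item for every $y\in T$, all labels of $y$ are true at $h_0(y)$;
\item $h_j(\sigma_j)\models m_j$ for $1\leq j\leq r$;
\item for $0\leq j\leq r$, $g_j$ is true and $g_{j+1}$ is false throughout the range of $h_j$;
\item $h_r(x)\not\models q$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{L:refuted}
Every move available at a refuted configuration has a refuted successor. Hence no accepting configuration is refuted.
\end{lemma}
\begin{proof}
Let $h_0,\ldots,h_r$ refute $(T,\sigma,x,q)$. By (h1), the clause of the instruction used is true at $h_r(x)$ or, in the case of $\ins{up}$, at the image of the parent of $x$.

\textit{Case 1}: $\ins{all},\ins{has},\ins{at},\ins{down},\ins{up}$. The formula $g_r$, and the letter $a$ or $m_j$ being tested, are true at $h_r(x)$. Since $q$ is false there, the clause shows that for some successor its state is false at the $h_r$-image of its head position. The same maps refute that successor.

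\textit{Case 2}: $\ins{lift}$. The clause gives $h_r(x)\not\models s$. Hence $h_{r-1}(x)\not\models s$, and $h_0,\ldots,h_{r-1}$ refute the successor.

\textit{Case 3}: $\ins{drop}$. At $h_r(x)$, $g_r$ is true and $q\vee g_{r+1}$ is false. So some $w\geq h_r(x)$ satisfies $m_{r+1}$ and $g_{r+1}$, but neither $s$ nor $g_{r+2}$. By (h2), choose an admissible $h_{r+1}\geq h_r$ with $h_{r+1}(x)=w$. By (h1), the maps $h_0,\ldots,h_{r+1}$ refute the successor.

\textit{Case 4}: $\ins{write},\ins{new}$. Here $r=0$ and $h_0(x)\not\models q\vee g_1$. For $\ins{write}$, some $w\geq h_0(x)$ satisfies $a$ but not $s\vee g_1$. For $\ins{new}$, there are $w,v$ with $h_0(x)\leq w\mathrel{R}v$ and $v\not\models s\vee g_1$. In both cases take $h'\geq h_0$ with $h'(x)=w$ by (h2), and for $\ins{new}$ put $h'(y):=v$. By (h1), $g_1$ is false throughout the range of $h'$, so $h'$ refutes the successor.

The last statement follows by induction on the definition of acceptance.
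\end{proof}

If $\Theta$ is false at some world, a later world satisfies $\Phi$ but not $q_0\vee g_1$, and so the initial configuration is refuted. Lemmas \ref{L:intended} and \ref{L:refuted} therefore give:

\begin{proposition}\label{P:automata}
The formula $\Theta$ is valid iff the automaton accepts.
\end{proposition}

\subsection{Counters}
We describe automata by nondeterministic programs. A program has an entry state and possibly an exit state; one without an exit is a \emph{test}. The command ``verify $t$'', where $t$ is the entry state of a test, stands for $\ins{all}(\{t,s\})$, where $s$ continues the program. In this subsection there is no other universal branching.

A \emph{run} is a sequence of moves that at each verification follows $s$, and may do so only if the successor in state $t$ is accepting. Thus a configuration at the entry is accepting iff some run from it either accepts or reaches an accepting configuration at the exit. By Lemma \ref{L:refuted},
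\begin{equation}\label{E:run}
\text{a run that starts in a refuted configuration contains only refuted configurations.}
\end{equation}
The command ``go to pebble $j$'' stands for an arbitrary walk by $\ins{up}$ and $\ins{down}$, followed by $\ins{at}(j,\cdot)$.

We use nested counters in the manner of Stockmeyer \cite{stockmeyer}. Fix $n\geq1$ and put $N_k:=\exp_k(n)$. The \emph{level} of a node $x$ is $d-|x|$. The labels include $a_{i,c}$ for $i<n$ and $c\in\{0,1\}$, two \emph{bit labels} $b_0,b_1$, and a label $f$. A node carrying $f$ is \emph{finished}.

\begin{definition}
We define when a node $x$ of level $k$ \emph{stores} a word $u\in\{0,1\}^{N_k}$. Its \emph{value} is then $\sum_iu_i2^i<N_{k+1}$.
\begin{itemize}
\item For $k=0$: the labels $a_{i,c}$ carried by $x$ are exactly those with $c=u_i$.
\item For $k>0$: the children of $x$ that carry a bit label can be listed as $x_0,\ldots,x_{N_k-1}$, so that $x_i$ is finished, has value $i$, and has $b_{u_i}$ as its only bit label.
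\end{itemize}
A tree is \emph{proper} iff every finished node stores a word.
\end{definition}
By induction on the level, a node stores at most one word.

Let $\mathcal{B}$ be a finite word automaton over $\{0,1\}^2$. It reads two words of equal length in parallel, starting at position $0$. There are fixed such automata $Eq$, $Succ$, $Zero$ and $One$ which recognize, respectively, that the words are equal, that the second value is the first plus one, that all bits are $0$, and that all bits are $1$.

\begin{lemma}\label{L:compare}
For $r\geq1$ there is a test $\ins{Cmp}^r_k(\mathcal{B})$, entered at rank $r$, with the following property. Suppose the tree is proper, and pebble $r$ and the head are on finished nodes $x$ and $y$ of level $k$, storing $u$ and $v$. Then the test accepts iff $\mathcal{B}$ accepts $(u,v)$.
\end{lemma}
\begin{proof}
We use induction on $k$. The state of $\mathcal{B}$ is kept in the finite control.

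\textit{Basis}. Drop pebble $r+1$ on $y$. For $i=0,\ldots,n-1$, guess bits $c,c'$; go to pebble $r$ and check $a_{i,c}$; go to pebble $r+1$ and check $a_{i,c'}$; feed $(c,c')$ to $\mathcal{B}$. At the end, accept if $\mathcal{B}$ is in a final state.

\textit{Induction step}. The tests for level $k$ provide the following commands, usable at any rank $j\geq0$ when the head is on a finished node of level $k$.
\begin{itemize}
\item $\ins{first}$: verify [drop a pebble; continue with $\ins{Cmp}^{j+1}_k(Zero)$]. The command $\ins{last}$ is the same with $One$.
\item $\ins{jump}(\mathcal{C})$: drop a pebble; move up; move down to a finished node; verify $\ins{Cmp}^{j+1}_k(\mathcal{C})$; lift the pebble.
\end{itemize}
By IH, $\ins{first}$ and $\ins{last}$ check that the current value is $0$ and $N_{k+1}-1$, respectively. The command $\ins{jump}(\mathcal{C})$ moves the head to any finished node with the same parent whose word is $\mathcal{C}$-related to the current one, and has no other effect.

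The test $\ins{Cmp}^r_{k+1}(\mathcal{B})$ moves to a finished child of $y$, executes $\ins{first}$, and enters this loop:
\begin{enumerate}
\item Guess bits $c,c'$ and check that the current node carries $b_{c'}$.
\item Verify [drop pebble $r+1$; go to pebble $r$; move to a finished child carrying $b_c$; continue with $\ins{Cmp}^{r+1}_k(Eq)$].
\item Feed $(c,c')$ to $\mathcal{B}$. Either execute $\ins{jump}(Succ)$ and repeat, or, if $\mathcal{B}$ is in a final state, execute $\ins{last}$ and accept.
\end{enumerate}
In pass number $i$, counted from $0$, the head is on a finished child of $y$ of value $i$. Steps 1 and 2 succeed exactly when this is the child of value $i$ that has a bit label, $c'=v_i$, and $c=u_i$. The loop can be left only in pass $N_{k+1}-1$. The lemma follows.
\end{proof}

Next we define programs $\ins{Make}_k$ of rank $0$. The program $\ins{Make}_0$ writes one of $a_{i,0},a_{i,1}$ for each $i<n$, writes $f$, and exits. The program $\ins{Make}_{k+1}$ has two phases:
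\begin{enumerate}
\item Repeat any number of times: [$\ins{new}$; $\ins{Make}_k$; move up].
\item Move to a finished child and execute $\ins{first}$. Then loop: write one of $b_0,b_1$; either execute $\ins{jump}(Succ)$ and repeat, or execute $\ins{last}$, move up, write $f$ and exit.
\end{enumerate}

\begin{lemma}\label{L:make}
Start $\ins{Make}_k$ in a proper tree, at an unlabelled leaf $x$ of level $k$ that has no finished ancestor. Then all trees in all runs are proper. A run that reaches the exit changes only the subtree at $x$, ends with the head on $x$, and leaves $x$ finished and without a bit label. For every $u\in\{0,1\}^{N_k}$, some such run makes $x$ store $u$.
\end{lemma}
\begin{proof}
The case $k=0$ is clear. For $k+1$, IH shows that the first phase keeps the tree proper and creates finished children of $x$ without bit labels. The second phase visits children of values $0,1,2,\ldots$ in turn and writes one bit label on each. A bit label affects only what the proper ancestors of its node store, and these are not finished. The exit is possible only after value $N_{k+1}-1$, at which point $x$ stores a word. To obtain a prescribed word, create one child of each value and write the corresponding bits.
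\end{proof}

We shall need the size of these programs. A test never returns control, so one copy of each $\ins{Cmp}^r_k(\mathcal{B})$ serves all its callers. We only use tests with $r+k\leq d$ and with $\mathcal{B}$ from a fixed finite list, so $K=d+1$ suffices. Apart from the tests it calls, each has $O(n)$ instructions if $k=0$ and $O(1)$ otherwise. Finally, $\ins{Make}_{k+1}$ contains just one copy of $\ins{Make}_k$. Altogether there are $O((d+1)(n+d))$ instructions, and they can be listed in time polynomial in $n+d$.

\subsection{The optimal bounds}
\begin{lemma}\label{L:large}
For all $d\geq0$ and $n\geq1$ there is a non-valid positive modal formula, of depth at most $d$ and length $O((d+1)^2(n+d))$, that is true everywhere in every modal model with fewer than $\exp_{d+1}(n)$ worlds.
\end{lemma}
\begin{proof}
Consider the automaton that executes $\ins{Make}_d$ at the root and then enters the following test, with entry state $q_*$. If $d=0$, the test guesses $i$, checks both $a_{i,0}$ and $a_{i,1}$, and accepts. If $d>0$, it moves to a finished child carrying $b_0$, executes $\ins{jump}(Eq)$, checks $b_1$, and accepts. The test fails on a proper tree whose root stores a word. By Lemma \ref{L:make} the automaton does not accept, so its formula $\Theta$ is not valid.

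Take any modal model in which $\Theta$ is false somewhere. The initial configuration is refuted. By Lemma \ref{L:make} and \eqref{E:run}, for every $u\in\{0,1\}^{N_d}$ there are a proper tree $T_u$ whose root stores $u$, and a map $h_u$ refuting $(T_u,\emptyset,\varepsilon,q_*)$.

Suppose that $u\neq v$ and $h_u(\varepsilon)=h_v(\varepsilon)$. Form $T$ from disjoint copies of $T_u$ and $T_v$ by identifying the roots, and give the root all labels of the two roots except $f$. Then $T$ is proper, and $h_u$ and $h_v$ combine into a map refuting $(T,\emptyset,\varepsilon,q_*)$. But this configuration is accepting, since $u$ and $v$ differ in some position. This contradicts Lemma \ref{L:refuted}. Hence the $2^{N_d}=\exp_{d+1}(n)$ worlds $h_u(\varepsilon)$ are distinct.
\end{proof}

We next simulate alternating Turing machines. At a polynomial cost in time, we may assume that such a machine has one tape and never moves left of cell $0$, that it makes a binary choice at every step, and that the choice is existential at even times and universal at odd times. Halting configurations simply repeat. Configurations are words over a finite alphabet $A$, with the state recorded in the scanned cell. There are then functions $\delta_0,\delta_1:A^3\to A$ which give, for each choice, the next content of a cell from the contents of that cell and its two neighbours.

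\begin{lemma}\label{L:atm}
Fix such a machine. Suppose that $d\geq1$, $n\geq2$ is even, all computations on the input $z$ halt within $H$ steps, and $H+|z|+2\leq\exp_d(n/2)$. In time polynomial in $|z|+n+d$ one can construct a positive modal formula of depth at most $d$ that is valid iff the machine accepts $z$.
\end{lemma}
\begin{proof}
By Proposition \ref{P:automata} it suffices to construct an automaton. A finished child of the root stores a word of even length $N_{d-1}$. Read its even and its odd positions as two numbers $t,p<N:=\sqrt{N_d}$, its \emph{coordinates}. By \eqref{E:exp}, $N\geq\exp_d(n/2)$, so we may regard the tape as a cycle of $N$ cells. Each of the following relations between coordinates is recognized by a fixed word automaton:
\begin{gather*}
(t,p)\mapsto(t,p+1)\ \text{ for }p<N-1;\qquad(t,N-1)\mapsto(t+1,0)\ \text{ for }t<N-1;\\
(t+1,p)\mapsto(t,(p+e)\bmod N),\ \text{ for each }e\in\{-1,0,1\}.
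\end{gather*}

Add the members of $A$ as new labels. The automaton first executes phase 1 of $\ins{Make}_d$, moves to a finished child, and executes $\ins{first}$. From then on it uses jumps along the first two relations to visit coordinates in lexicographic order, writing one member of $A$ at each node visited.

In row $0$ it writes the initial configuration, with $z$ held in the finite control. On entering row $t+1$ it chooses $c\in\{0,1\}$, nondeterministically if $t$ is even and by an instruction $\ins{all}$ if $t$ is odd. Both $c$ and the parity of $t$ are kept in the control. At $(t+1,p)$ it guesses $\xi_{-1},\xi_0,\xi_1\in A$, and for each $e\in\{-1,0,1\}$ verifies
\[
\text{[jump to }(t,(p+e)\bmod N)\text{; check the label }\xi_e\text{; accept].}
\]
It then writes $\delta_c(\xi_{-1},\xi_0,\xi_1)$. It accepts upon writing a symbol that records the accepting state of the machine.

The tree is always proper. Several children may have the same coordinates, but the writing head never visits the same coordinates twice. So for every pair already passed, exactly one child with those coordinates carries a member of $A$, and it carries exactly one. The guesses are therefore forced, and on every branch the rows are the successive configurations of the machine under the choices made.

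If the automaton accepts, its existential choices thus form a strategy that leads the machine to acceptance against all universal choices. Conversely, given such a strategy, the automaton accepts by creating one child for each pair of coordinates and following the strategy.
\end{proof}

We can now prove the sharpened completeness theorem.

\begin{theorem}\label{T:size}
Let $d\geq0$ and $n\geq1$.
\begin{enumerate}
\item A formula of $\mathcal{L}_{\boxto}$ of length at most $n$ and depth at most $d$ is provable iff it holds in all conditional models with at most $\exp_{d+1}(270n)$ worlds.
\item There is an unprovable formula of depth at most $d$ and length $O((d+1)^2(n+d))$ that holds in all conditional models with fewer than $\exp_{d+1}(n)$ worlds.
\end{enumerate}
Thus, for every fixed $d$, the worst-case size of a smallest countermodel is $\exp_{d+1}(\Theta(n))$.
\end{theorem}
\begin{proof}
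By Proposition \ref{P:olk}, provability is membership in $\NCK$.

(Part 1) Let $\phi\notin\NCK$. By Lemma \ref{L:up}, $\phi^+$ is not valid. There are at most $n^2$ formulas among $\phi^+$ and the $\eta_{ij}$ with $i<j$, each of length at most $15n$ and depth at most $d$. By Proposition \ref{P:upper}, Lemma \ref{L:up} and \eqref{E:exp}, $\phi$ has a countermodel with at most
\[
n^2\exp_{d+1}(135n)\leq\exp_{d+1}(135n)^2\leq\exp_{d+1}(270n)
\]
worlds.

(Part 2) Apply Lemma \ref{L:down} to the formula of Lemma \ref{L:large}.
\end{proof}

\begin{theorem}\label{T:complexity}
For every $d\geq0$, the set of formulas of depth at most $d$ in $\NCK$ is $d$-\textsc{ExpSpace}-complete. The logic $\NCK$ is \textsc{Tower}-complete. In particular, it is decidable, but not in elementary time.
\end{theorem}
\begin{proof}
Let $\phi$ have length $n$ and depth $d$. Compute $\iota(1),\ldots,\iota(m)$ in turn, and then test $\phi^+$ for validity. By Lemma \ref{L:up} and Proposition \ref{P:upper}, this decides whether $\phi\in\NCK$ in space polynomial in $\exp_d(45n)$. Since $d\leq n$, both upper bounds follow.

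By Lemma \ref{L:down}, it suffices to prove the lower bounds for positive modal formulas. For $d=0$, validity of purely implicational intuitionistic formulas is \textsc{PSpace}-hard \cite{statman}. For fixed $d\geq1$, a problem in $d$-\textsc{ExpSpace} is decided in alternating time $\exp_d(|z|^{O(1)})$, so Lemma \ref{L:atm} applies with $n$ polynomial in $|z|$. For a problem in \textsc{Tower}, it applies with $n=2$ and $d$ elementary in $|z|$.
\end{proof}

\begin{remark}
Theorem \ref{T:size} also covers finite sets of premises, by forming an implication. Finite models do not suffice for infinite sets. Indeed, in a finite model two of the letters $p_i$ have the same verification set, so a world verifying all of $\{(p_i\leftrightarrow p_j)\to q\mid i<j\}$ verifies $q$. But take a root below infinitely many maximal worlds $v_i$, with $V^+(p_i)=\{v_i\}$ and $V^+(q)=\{v_i\mid i\in\omega\}$. The root verifies these premises and does not verify $q$.
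\end{remark}

\section{Derivable rules}\label{S:rules}
In a derivation of a rule, the premise can be placed under any number of conditionals, so the bound on depth is lost. We show that decidability is lost with it. The reason is that a confluent relation can be made to act as a substitution.

Let $X$ be a finite set of letters. An \emph{$X$-formula} is one built from $X$ by $\wedge,\vee,\to$. Let $\tau_1,\tau_2$ be substitutions of $X$-formulas for the letters in $X$. For a word $z=k_1\cdots k_l$ over $\{1,2\}$, put $\tau_z\psi:=\tau_{k_1}(\cdots(\tau_{k_l}\psi))$. With new letters $e_1,e_2$, define
\[
\Xi:=\bigwedge_{k=1,2}\Bigl(\Diamond e_k\wedge\bigwedge_{p\in X}\bigl((\tau_kp\to\Box(e_k\to p))\wedge(\Diamond(e_k\wedge p)\to\tau_kp)\bigr)\Bigr).
\]

\begin{lemma}\label{L:subst}
Let $\gamma,\psi$ be $X$-formulas.
\begin{enumerate}
\item $(\Xi\wedge\Box\psi)\to\tau_k\psi$ is valid for $k=1,2$.
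\item Suppose that in some intuitionistic Kripke model all $\tau_z\gamma$ are true everywhere, but $\psi$ is not. Then in some modal model $\Xi\wedge\gamma$ is true everywhere, but $\psi$ is not.
\end{enumerate}
\end{lemma}
\begin{proof}
(Part 1) We claim that, whenever $w\models\Xi$, $w\mathrel{R}v$ and $v\models e_k$, we have $v\models\psi$ iff $w\models\tau_k\psi$. For letters this is stated by $\Xi$, and the steps for $\wedge,\vee$ are immediate. For $\to$, a witness $v'\geq v$ of failure is matched by some $w'\geq w$ with $w'\mathrel{R}v'$, by \eqref{c2}. Likewise a witness $w'\geq w$ is matched by some $v'\geq v$, by \eqref{c1}. In both cases $w'\models\Xi$ and $v'\models e_k$, so IH applies. Part 1 follows from the claim, since $\Xi$ implies $\Diamond e_k$.

(Part 2) Take as worlds the pairs $(w,z)$, where $w$ is a world of the given model and $z$ is a word over $\{1,2\}$. Put $(w,z)\leq(w',z')$ iff $w\leq w'$ and $z=z'$, and let $R$ relate $(w,z)$ to $(w,z1)$ and $(w,z2)$. This relation is confluent. At $(w,z)$, make $e_k$ true iff $z$ ends in $k$, and make $p\in X$ true iff $w\models\tau_zp$. Then $(w,z)\models\chi$ iff $w\models\tau_z\chi$, for every $X$-formula $\chi$. So $\gamma$ is true everywhere and $\psi$ is not. Moreover, $(w,zk)\models p$ iff $(w,z)\models\tau_kp$, which makes $\Xi$ true everywhere.
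\end{proof}

We now encode a two-counter machine. The coding adapts the method used for undecidable superintuitionistic calculi by Shehtman and Chagrov (see \cite[Chapter 16]{cz}), with a Rieger--Nishimura ladder for each counter.

By \cite{minsky}, we can fix a deterministic two-counter machine for which the set of configurations $(s,i,j)$ leading to the halting state $s_*$ is $\Sigma^0_1$-complete. Every state $s\neq s_*$ has one instruction, either ``increment counter $k$ and go to $s'$'' or ``if counter $k$ is zero go to $s'$, otherwise decrement it and go to $s''$''.

Let $X$ consist of the states, three letters $o_0,o_1,o_2$, and letters $u_k,\rho^k_0,\rho^k_1,\rho^k_2$ for $k=1,2$. Define
\begin{align*}
\rho^k_{i+3}&:=(u_k\wedge\rho^k_{i+2})\to(\rho^k_{i+1}\vee\rho^k_i),\\
C(s,i,j)&:=o_0\vee\bigl((\rho^1_{i+1}\wedge\rho^1_{i+2}\wedge\rho^2_{j+1}\wedge\rho^2_{j+2})\to(\rho^1_i\vee\rho^2_j\vee s)\bigr).
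\end{align*}

\begin{lemma}\label{L:ladder}
There is an intuitionistic Kripke model with a least world $*$ in which $o_1,o_2$ are false everywhere, every $C(s,i,j)$ is true at all worlds other than $*$, and $*\models C(s,i,j)$ iff the machine halts from $(s,i,j)$.
\end{lemma}
\begin{proof}
The worlds are $*$, the points $r^k_i$ for $k=1,2$ and $i\in\omega$, and the configurations from which the machine does not halt. The worlds above $r^k_l$ are itself and the $r^k_i$ with $i\leq l-2$. The worlds above a configuration $(s,i,j)$ are itself and those above $r^1_i$ or $r^2_j$. All worlds are above $*$. This is a partial order.

Make $o_0$ false only at $*$, and $o_1,o_2$ false everywhere. Make $s$ false exactly at $*$ and at the configurations with state $s$. Make $u_k$ true exactly at the points $r^k_i$. For $i\leq2$, make $\rho^k_i$ false exactly at the worlds $w\leq r^k_i$.

\textit{Claim}. For every $i$, $\rho^k_i$ is false exactly at the worlds $w\leq r^k_i$.

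By IH, the worlds that satisfy the antecedent but not the consequent of $\rho^k_{i+3}$ are the $r^k_l$ that are below $r^k_i$ and $r^k_{i+1}$ but not below $r^k_{i+2}$. The first two conditions say that $l\geq i+3$, and the third then says that $l=i+3$. This proves the Claim.

Suppose that $w$ satisfies the antecedent but not the consequent of the implication in $C(s,i,j)$. By the Claim, $w\neq *$ and $w$ is below both $r^1_i$ and $r^2_j$. So $w$ is a configuration, necessarily of the form $(s,i',j')$. Now $r^1_{i'}$ is below $r^1_i$ but below neither $r^1_{i+1}$ nor $r^1_{i+2}$, which forces $i'=i$. Likewise $j'=j$. Conversely, if $(s,i,j)$ is a world, it is such a $w$. Hence the implication is true at $*$ iff $(s,i,j)$ is not a world.
\end{proof}

Let $\tau_k$ send the letters $\rho^k_0,\rho^k_1,\rho^k_2,o_k$ to $\rho^k_1,\rho^k_2,\rho^k_3,o_0\to o_0$, respectively, and fix all other letters. By induction, $\tau_k\rho^k_i=\rho^k_{i+1}$ for all $i$. So, if $z$ contains $i$ ones and $j$ twos,
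\begin{equation}\label{E:shift}
\tau_zC(s,a,b)=C(s,a+i,b+j).
\end{equation}
Also, $\tau_zo_k$ is $o_0\to o_0$ if $k$ occurs in $z$, and $o_k$ otherwise. Let $\gamma$ be the conjunction of $C(s_*,0,0)$ and the following formulas:
\begin{itemize}
\item for an increment of counter $1$ at $s$: $C(s',1,0)\to C(s,0,0)$;
\item for a test of counter $1$ at $s$: $C(s'',0,0)\to C(s,1,0)$ and $o_1\vee(C(s',0,0)\to C(s,0,0))$;
\item the symmetric formulas for counter $2$, with $o_2$ in place of $o_1$.
\end{itemize}

\begin{theorem}\label{T:rules}
There is a formula $\phi\in\mathcal{L}_{\boxto}$ of depth $1$ such that $\{\psi\mid\phi\Vdash\psi\}$ is $\Sigma^0_1$-complete, even when $\psi$ is restricted to the connectives $\wedge,\vee,\to$. In particular, derivability of rules in $\NCK$ is undecidable.
\end{theorem}
\begin{proof}
The set is clearly recursively enumerable. Put $\phi:=(\Xi\wedge\gamma)^c$ and $\psi:=C(s,i,j)\vee o_1\vee o_2$. It suffices to show that the following are equivalent:
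\begin{enumerate}
\item[(a)] the machine halts from $(s,i,j)$;
\item[(b)] $\phi\Vdash\psi$;
\item[(c)] $\psi$ holds in every conditional model in which $\phi$ holds.
\end{enumerate}

(a)$\Rightarrow$(b). Suppose that $\phi\Vdash\chi$ for an $X$-formula $\chi$. By Proposition \ref{P:olk} and Lemmas \ref{L:down} and \ref{L:subst}.1, we have $\phi\Vdash p_0\boxto\chi$, and $(\Xi^c\wedge(p_0\boxto\chi))\to\tau_k\chi$ is provable. Hence $\phi\Vdash\tau_k\chi$. It follows that $\phi\Vdash\tau_z\gamma$ for all $z$. By \eqref{E:shift}, we can therefore derive every $C(s_*,a,b)$, as well as $o_1\vee o_2\vee(C(\kappa')\to C(\kappa))$ whenever the machine passes from $\kappa$ to $\kappa'$ in one step. Backward induction along the halting computation gives $\phi\Vdash\psi$.

(b)$\Rightarrow$(c). A formula $\chi\leftrightarrow\xi$ holds in a model iff $\|\chi\|^+=\|\xi\|^+$, and $\chi\Leftrightarrow\xi$ holds iff $\|\chi\|=\|\xi\|$. Hence each of the four rules preserves holding in a given model.

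(c)$\Rightarrow$(a). Consider the model of Lemma \ref{L:ladder}. Each conjunct of a formula $\tau_z\gamma$ either is some $C(s_*,a,b)$, or has the disjunct $o_0\to o_0$, or is implied by $C(\kappa')\to C(\kappa)$ for a step of the machine from $\kappa$ to $\kappa'$. So all $\tau_z\gamma$ are true everywhere. If (a) fails, $\psi$ is false at $*$, and Lemmas \ref{L:subst}.2 and \ref{L:down} show that (c) fails.
\end{proof}

\begin{corollary}
Some underivable rule preserves holding in every finite conditional model.
\end{corollary}
\begin{proof}
Otherwise a search through finite models would enumerate the underivable rules, and derivability would be decidable.
\end{proof}

\section{Consequences for other logics}\label{S:other}
For the logics below we state the results semantically. A formula $\psi$ is a \emph{global consequence} of $\phi$ iff $\psi$ holds throughout every model throughout which $\phi$ holds.

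\subsection{Conditional logics}
The logic $\NCK'$ of \cite[Remark 1]{olk} differs from $\NCK$ in that $\phi\boxto\psi$ is evaluated with a relation depending on $\|\phi\|^+$ alone. The logic $\mathsf{IntCK}$ \cite{olkint} has intuitionistic negation, a single valuation, and a confluent relation $R_X$ for each $X\subseteq W$. It reads $\phi\boxto{}$ and $\phi\diamondto{}$ as $[R_X]$ and $\langle R_X\rangle$, where $X$ is the truth set of $\phi$.

\begin{proposition}\label{P:cond}
Theorems \ref{T:size} and \ref{T:complexity} hold for validity in $\NCK'$ and in $\mathsf{IntCK}$, with an absolute constant in place of $270$. In both logics, global consequence from a suitable fixed premise of depth $1$ is undecidable.
\end{proposition}
\begin{proof}
Lemma \ref{L:down} holds for both logics with the same proof. This gives the lower bounds. It also gives undecidability, since the equivalence of (a) and (c) above is, by that lemma, a statement about modal models.

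For the upper bounds we adjust Lemma \ref{L:up}. For both logics, take $\eta_{ij}:=\alpha_i^+\leftrightarrow\alpha_j^+$ and let $P_j$ be the truth set of $\alpha_j^+$. For $\mathsf{IntCK}$ only the translation $\psi^+$ is needed. It replaces $\alpha_j\boxto{}$ with $\Box_{\iota(j)}$, $\alpha_j\diamondto{}$ with $\Diamond_{\iota(j)}$, and negation with implication to $\bot$, and so at most doubles the length. The proof of the lemma is otherwise unchanged.
\end{proof}

\subsection{Modal logics}
The logic $\mathsf{FSK}^d$ of Odintsov and Wansing \cite{ow04}, as presented in \cite[Section 5.2]{olk}, has the propositional clauses of $\NCK$, one confluent relation $R$, and $\|\Box\psi\|=([R]\|\psi\|^+,\langle R\rangle\|\psi\|^-)$. (The superscript in its name is unrelated to depth.)

\begin{proposition}
The conclusions of Proposition \ref{P:cond} hold for $\IK$, for its positive fragment, and for $\mathsf{FSK}^d$. In particular, $\IK$ is \textsc{Tower}-complete, its fragment of modal depth at most $d$ is $d$-\textsc{ExpSpace}-complete, and its global consequence relation is undecidable.
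\end{proposition}
\begin{proof}
For $\IK$ and its positive fragment, the upper bounds are Proposition \ref{P:upper}, and the other results were proved using positive modal formulas. For $\mathsf{FSK}^d$, the upper bounds follow from the translations $\psi^\pm$ with $(\Box\psi)^+:=\Box\psi^+$ and $(\Box\psi)^-:=\Diamond\psi^-$. The other results follow as in Lemma \ref{L:down}, reading $\Diamond$ as $\sn\Box\sn$.
\end{proof}

\section{Conclusion and future work}\label{S:conclusion}
The calculus for $\NCK$ is complete for finite models, and each additional level of nesting costs exactly one exponential, both in the size of countermodels and in the space needed to decide provability. The finite model property extends neither to infinite sets of premises nor to derivable rules.

The lower bounds use a single antecedent, and they use strong negation only to express $\Diamond$. Their source is the combination of \eqref{c1} and \eqref{c2}, which allows a whole finite tree of worlds to be carried upwards at once. This agrees with the result of \cite{go} that the modal logic determined by \eqref{c1} alone is in \textsc{ExpSpace}. It would be interesting to know the exact complexity of the Nelsonian conditional logic obtained by omitting \eqref{c2}, and of the connexive extensions of $\NCK$ envisaged in \cite{olk}.

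\appendix
\section{Proof of Lemma \ref{L:count}}\label{A:count}
Put $s_k:=|\Sigma_k|$ and $E_k:=\exp_k(3n)$. We show that $s_k+n+1\leq E_k$. For $k=0$ this holds because $s_0\leq n$. Next, $s_{k+1}\leq n+n2^{s_k}$ and $3n+1\leq2^{n+1}$, so
\[
s_{k+1}+n+1\leq(3n+1)2^{s_k}\leq2^{s_k+n+1}\leq E_{k+1}.
\]
A path with a given root is determined by specifying, for each $j=1,\ldots,d$, either the element $(i_j,t_{j-1})$ of $\Sigma_j$ or that the path has already ended. So there are at most $\prod_{j=1}^d(s_j+1)\leq\prod_{j=1}^dE_j$ such paths. This product is at most $E_d^2$ by induction on $d$, since for $j\geq1$ we have $E_j\geq8$ and hence $E_j^2\leq E_{j+1}$. Finally, there are at most $2^E$ roots. By \eqref{E:exp}, the number of all paths is at most
\[
2^EE^2\leq2^{3E}=\exp_{d+1}(3n)^3\leq\exp_{d+1}(9n).
\]

\end{document}
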